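# Generalized relativistic continua with a convex extension: a sharp and global criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a continuum whose energy density is an arbitrary function of a current and of any number of closed differential forms. We show that the current provides a convex extension if and only if the energy is polyconvex at rest and concave in the velocity. In Minkowski space the second condition is causality. The convexity is global, and it implies weak–strong uniqueness without any bound on the weak solution.

## 1. Introduction

A convex extension of a system of conservation laws yields a symmetric hyperbolic form and a way to compare weak solutions with smooth ones [9, 5, 8]. Beig and LeFloch [2] found one for a fluid whose energy density $\rho$ is a function of a current $J^\mu$ with Lorentzian Hessian. Their theorem is only a sufficient condition, it gives convexity near one state at a time, and it allows no field other than $J$. We remove these three restrictions.

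We let $\rho$ depend on $J$ and on closed forms, which may be frozen into the flow or free. This covers non-isentropic fluids, magnetohydrodynamics, elastic solids, superfluids and electromagnetic fields in moving media. No metric is needed. Given a time covector $\xi$, we prove that $\xi_\mu J^\mu$, with the appropriate sign, is a convex extension exactly when

- $\rho$ is polyconvex among states with a common rest frame, and
- $\rho$ is concave in the kinetic variables when the spatial fields are held fixed.

The closest work is LeFloch's theory of relativistic elastodynamics [13], which uses closed spacetime minors and introduces rest-frame polyconvexity. It is shown there that this condition, with positive enthalpy, positive inertia and a subluminal acoustic bound, makes $-J$ locally convex. Local sufficiency for relativistic solids is thus due to [13]. For global convexity, Theorem 1.1 of [13] assumes that the conservative variables range over a convex set and determine the particle density. For weak–strong stability, Theorem 1.2 of [13] assumes that a remainder is bounded by the relative entropy, and stability is then verified for particular laws.

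Here the conditions are shown to be necessary, and free fields are included. For laws given at all strains, we *prove* that the conservative variables determine the state, that the convexity is global, and that the remainder bound holds. Causality is needed only on physical states, not on a space of independent minors. On the other hand, [13] allows cavities in the strong solution, and we do not.

Convex entropies for relativistic fluids and magnetofluids go back to Ruggeri and Strumia [16]; see also the convexity lemmas for perfect fluids in [14]. Gavrilyuk and Gouin [11] symmetrized metric-free Lagrangians of collinear currents, leaving convexity to be checked case by case. Polyconvexity [1] was used in Newtonian dynamics in [15, 6, 7, 18]. Hyperbolicity of relativistic solids and of general Lagrangian theories is studied in [3, 4]. The relation between causality and positivity of the relative entropy current near equilibrium appears in [10].

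Section 2 defines the notion of convex extension that we use, and Section 3 describes the model. The main result is stated in Section 4 and proved in Section 5. Section 6 treats weak solutions.

## 2. Symmetric hyperbolicity and convex extension

Consider conservation laws $\partial_\nu f^\nu(\omega)=0$ for a field $\omega$ with values in a manifold $\Omega$. There may be more equations than unknowns. Fix a covector $\xi$ and put $U=\xi_\nu f^\nu$. Let $\eta$ be the $\xi$-component of a further current that is conserved by smooth solutions.

We call $\eta$ a **convex extension on $\Omega$** if there is a smooth family of linear forms $\ell(\bar\omega)$ such that
$$
H(\omega|\bar\omega)=\eta(\omega)-\eta(\bar\omega)-\ell(\bar\omega)\cdot\big(U(\omega)-U(\bar\omega)\big)\tag{1}
$$
is positive for all $\omega\neq\bar\omega$ and has a positive definite Hessian at $\omega=\bar\omega$. A bar will always denote evaluation at $\bar\omega$.

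We use the following fact repeatedly. Suppose that a smooth function $H(\omega|\bar\omega)$ and its derivative $\partial_\omega H$ vanish on the diagonal. Differentiating along the diagonal gives
$$
\partial_{\bar\omega}H=0,\qquad \partial^2_\omega H=-\partial_{\bar\omega}\partial_\omega H\qquad\text{at }\omega=\bar\omega.\tag{2}
$$

For a convex extension, (2) shows that $d\ell\cdot dU$ is positive definite, so $U$ is an immersion. Also $U$ is injective, since $U=\bar U$ implies $H(\omega|\bar\omega)+H(\bar\omega|\omega)=0$. The supremum of the affine functions $\bar\eta+\bar\ell\cdot(U-\bar U)$ is a convex function of $U$ which equals $\eta$ on $U(\Omega)$.

If $U$ has $\dim\Omega$ components, it is therefore a diffeomorphism onto an open set. In that case $\eta(U)$ has a positive definite Hessian and lies above all its tangent planes. This is the global form of the notion in [9].

## 3. Generalized relativistic continua

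Spacetime is $\mathbb R^{d+1}$, $d\ge1$, with a constant volume form $\mathrm{vol}$. A state is a finite list of forms of degrees between $1$ and $d$,
$$
\omega=(j,\alpha,\chi),\qquad j=i_J\mathrm{vol},\qquad J\neq0,\qquad i_J\alpha=0.
$$
The forms in $\alpha$ are *frozen* and those in $\chi$ are *free*. Exterior operations act entry by entry. We write $\Lambda$ for the vector space of all lists of the given degrees.

The pairs $(j,\alpha)$ range over an embedded submanifold $\mathcal M_0$ that is invariant under pull-back by linear maps of positive determinant. We call $\mathcal M_0$ *full* if it is open in the set of all pairs with $J\ne0$ and $i_J\alpha=0$. Let $\mathcal M$ be the product of $\mathcal M_0$ with the space of all $\chi$. The energy density $\rho$ is a smooth function on a connected open set $\Omega\subset\mathcal M$.

The pull-back of $\omega$ by $I+\tau X\otimes\xi$ is $\omega+\tau\,\xi\wedge i_X\omega$, so $\xi\wedge i_X\omega$ is tangent to $\mathcal M$. We can therefore define, as in [17],
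$$
T(X,\xi)=T_\mu{}^\nu X^\mu\xi_\nu=\rho\,\xi(X)-\rho'(\omega)[\xi\wedge i_X\omega],\qquad G=\frac{\partial\rho}{\partial\chi}.
$$
The field equations are
$$
\partial_\nu T_\mu{}^\nu=0,\qquad d\alpha=0,\qquad d\chi=0,\qquad \operatorname{div}G=0,\tag{3}
$$
where $\langle\operatorname{div}G,a\rangle=\langle\partial_\nu G,dx^\nu\wedge a\rangle$. If $\star G$ is defined by $b\wedge\star G=\langle G,b\rangle\mathrm{vol}$, the last equation reads $d{\star G}=0$. The *constraints* on an initial slice require the restrictions of $\alpha$, $\chi$ and $\star G$ to be closed.

Without $\alpha$ and $\chi$ we recover the model of [2],
$$
T_\mu{}^\nu=(\rho-B_\sigma J^\sigma)\,\delta_\mu^\nu+B_\mu J^\nu,\qquad B_\mu=\partial\rho/\partial J^\mu .
$$
In the other examples $J$ is the entropy current:

- For a non-isentropic fluid, $\alpha$ is the particle-number $d$-form. In magnetohydrodynamics it also contains the Faraday form.
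- For a solid, $\alpha$ consists of the 1-forms $F^A$ of the configuration gradient and their wedge products. The manifold $\mathcal M_0$ may impose the algebraic relations between them or leave them independent.
- For a superfluid, $\chi$ is the gradient of the phase. For a dielectric, $\chi$ is the Faraday form.

**Splitting.** Suppose $\sigma:=\xi(J)>0$. Choose linear coordinates with $\xi=dt$, and write $u=J/\sigma=e_0+v$. Let $\beta$ and $E$ be the restrictions of $\omega$ and $i_u\chi$ to $\ker\xi$, regarded as forms without $dt$. Counting $E$ as zero in the entries $j$ and $\alpha$, we have
$$
\omega=\omega(k,\beta)=\beta+dt\wedge(E-i_v\beta),\qquad k=(v,E).\tag{4}
$$
This is affine in $k$ for fixed $\beta$, and affine in $\beta$ for fixed $k$. By invariance under the shears $x\mapsto x-tv$, the variables $(k,\beta)$ identify $\mathcal M\cap\{\sigma>0\}$ with the product of a vector space and a manifold. We write $\beta=(\sigma,\beta')$, where $\beta'$ is the part coming from $(\alpha,\chi)$.

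Put $L(k,\beta)=\rho(\omega(k,\beta))$. For $X=e_0+Y$ with $Y$ spatial, (4) gives $\xi\wedge i_X\omega=dt\wedge(E+i_{Y-v}\beta)$. Hence
$$
T(X,\xi)=L+L_v\cdot(Y-v)-L_E\cdot E,\qquad \langle G,\xi\wedge a\rangle=L_E\cdot a\tag{5}
$$
for spatial $a$. The conservative variables of (3) are therefore
$$
U=(L-L_k\cdot k,\ L_k,\ \beta').\tag{6}
$$

We call $\Omega$ a **$\xi$-box** if $\sigma>0$ on $\Omega$ and $\Omega=D\times W$ in the variables $(k,\beta)$, with $D$ convex. Every state with $\sigma>0$ has arbitrarily small box neighbourhoods. At the other extreme, let $\mathcal C$ be an open convex cone of vectors. Then
$$
\Omega_{\mathcal C}=\{\omega\in\mathcal M:\ J\in\mathcal C\}
$$
is a $\xi$-box for every $\xi$ that is positive on $\mathcal C$.

## 4. Statement of the main result

Call $\omega$ *comoving* with $\bar\omega$ if $J$ is a positive multiple of $\bar J$ and $i_{\bar J}\chi=i_{\bar J}\bar\chi$. This relation does not involve $\xi$. In any splitting it reads $k=\bar k$. Our two conditions are the following.

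**(P) Polyconvexity at rest.** There is a smooth map $\Pi:\Omega\to\Lambda^*$ such that, on the states comoving with $\bar\omega$, the function
$$
S(\omega|\bar\omega)=\rho(\omega)-\rho(\bar\omega)-\langle\bar\Pi,\omega-\bar\omega\rangle
$$
is positive for $\omega\ne\bar\omega$ and has a positive definite Hessian at $\bar\omega$. We put $\theta=\langle\Pi,(j,0,0)\rangle$.

**(C$_\xi$) Kinetic concavity.** The Hessian $L_{kk}$ is negative definite on $\Omega$.

The *standard case* of (P) is Ball's. There $\rho$ is the restriction of a smooth function on an open subset of a full state space, whose comoving sets are convex and along which its Hessian is positive definite. One takes for $\Pi$ the differential along these sets. In the thermal examples, $\theta$ is the entropy density times the temperature.

Replacing $\rho$ by $-\rho$ does not change (3), so any criterion must allow for this.

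**Theorem 1.** *Let $\Omega$ be a $\xi$-box and let $\varepsilon=\pm1$. Then $\eta=-\varepsilon\,\xi(J)$ is a convex extension of (3) on $\Omega$ if and only if, for one of $\pm\rho$, condition (P) holds with $\varepsilon\theta>0$ and (C$_\xi$) holds.*

*In that case $U$ determines the state throughout $\Omega$. Moreover, for $C^1$ fields satisfying the constraints on $t=0$, and along the flow lines of $J$ issuing from that slice, (3) is equivalent to a symmetric hyperbolic system*
$$
Q^\nu(\omega)(\,\cdot\,,\partial_\nu\omega)=0,\qquad \xi_\nu Q^\nu>0.\tag{7}
$$

Applied to small boxes, this is a pointwise criterion. By [12], applied in a chart of $\Omega$, it gives local well-posedness for constrained data in $H^s$, $s>d/2+1$. Before the proof we look at two special cases.

**Corollary 1.** *Let $\rho=\rho(J)$ on an open convex cone on which $\xi(J)>0$, and let $A=\partial^2\rho/\partial J^2$. Then $-\varepsilon\,\xi(J)$ is a convex extension on the whole cone if and only if, for one of $\pm\rho$ and at every point, $A$ has signature $(+,-,\dots,-)$ and*
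$$
(J,AJ)>0,\qquad(\xi,A^{-1}\xi)>0,\qquad\varepsilon\,(B,J)>0 .
$$

*Proof.* The comoving sets are rays. So (P) means $(J,AJ)>0$, and $\theta=(B,J)$. Condition (C$_\xi$) says that $A$ is negative definite on $\ker\xi$. Given $(J,AJ)>0$, this holds exactly when $A$ has the stated signature and $\xi$ is timelike for $A^{-1}$. ∎

Thus the hypotheses of [2] are necessary, and its conclusion is global on convex cones.

Next let spacetime be Minkowski space. A plane wave with conormal $\xi$, where $\xi(J)>0$, has $\dot\beta=0$ because the forms are closed. By (6), the remaining equations reduce to $L_{kk}\dot k=0$. So $\xi$ is characteristic exactly when $L_{kk}$ is degenerate. We call the medium *causal* if, at each state, the inertia $-L_{kk}$ in the rest frame is positive definite and no timelike covector is characteristic. The second requirement says that no wave is faster than light.

**Corollary 2.** *Let $\Omega=\Omega_{\mathcal C}$, with $\mathcal C$ the future timelike cone. Then $-J^0$ is a convex extension on $\Omega$ in every Lorentz frame if and only if, for one of $\pm\rho$, the medium is causal and satisfies (P) with $\theta>0$.*

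*Proof.* The timelike covectors positive on $\mathcal C$ form a connected set, on which $L_{kk}$ depends continuously. Hence causality is equivalent to (C$_\xi$) for all of them. For the same reason, the sign of $\rho$ selected by Theorem 1 is independent of $\xi$. ∎

**Example.** Let $s$ and $n$ be the rest densities of entropy and particles. Let $\alpha_a$ be further frozen forms, with Minkowski norms $|\alpha_a|$, and take
$$
\rho=e(s,n)+\tfrac12\sum_a c_a|\alpha_a|^2,\qquad c_a>0 .
$$
Suppose that $e_s>0$ and that $e$ has a positive definite Hessian on the open quadrant. Suppose also that $g(\lambda)=e(\lambda s,\lambda n)$ satisfies $\lambda g''\le g'$, which says that the fluid sound speed is at most $1$. Then (P) holds in the standard form, with $\theta=se_s$. In a Lorentz frame, with $g$ formed from the densities in that frame,
$$
L=g\big(\sqrt{1-|v|^2}\big)+\tfrac12\sum_a c_a\big(|\beta_a|^2-|i_v\beta_a|^2\big).
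$$
The function $y\mapsto g(\sqrt y)$ is concave with positive derivative, so $L_{vv}<0$. The hypotheses therefore hold at all states for magnetohydrodynamics and for solids of Mooney–Rivlin type, magnetized or not.

## 5. Proof of the main result

**The relative current.** Assume (P) with $\varepsilon\theta>0$, and put $w=J/|\theta|$. For any covector $\zeta$, define $\mathcal H(\zeta)=\zeta_\nu\mathcal H^\nu(\omega|\bar\omega)$ by
$$
\mathcal H(\zeta)=(T-\bar T)(\bar w,\zeta)+\langle G-\bar G,\zeta\wedge i_{\bar w}\bar\chi\rangle-\big\langle\bar\Pi,\ i_{\bar w}\big(\zeta\wedge(\omega-\bar\omega)\big)\big\rangle.\tag{8}
$$
Since $\zeta\wedge j=\zeta(J)\,\mathrm{vol}$, the entry $j$ contributes exactly $-\varepsilon\,\zeta(J-\bar J)$. Thus $\mathcal H(\xi)$ has the form (1).

We compute $\mathcal H(\xi)$ in the variables $(k,\beta)$. By (5) and (4),
$$
T(\bar u,\xi)+\langle G,\xi\wedge i_{\bar u}\bar\chi\rangle=L(k,\beta)+L_k(k,\beta)\cdot(\bar k-k),
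$$
$$
i_{\bar u}\big(\xi\wedge(\omega-\bar\omega)\big)=\omega(\bar k,\beta)-\bar\omega .
$$
Because $\Omega$ is a box, it contains the segment from $\omega(\bar k,\beta)$ to $\omega(k,\beta)$. Adding and subtracting $L(\bar k,\beta)$, we obtain the central identity
$$
\mathcal H(\xi)=\xi(\bar w)\,\Big(K+S\big(\omega(\bar k,\beta)\,\big|\,\bar\omega\big)\Big),\tag{9}
$$
where
$$
\begin{aligned}
K&=L(k,\beta)+L_k(k,\beta)\cdot(\bar k-k)-L(\bar k,\beta)\\
&=-\int_0^1\tau\,L_{kk}\big(\bar k+\tau(k-\bar k),\beta\big)[k-\bar k,k-\bar k]\,d\tau .
\end{aligned}\tag{10}
$$
This is the classical Legendre transform argument for a concave–convex function. It applies in every frame because the sets $k=\bar k$ do not depend on $\xi$.

For $\omega$ near $\bar\omega$, identity (9) holds for every covector that is positive on $\bar J$. These covectors span, so each $\mathcal H^\nu$ vanishes to second order on the diagonal. Let $Q^\nu(\bar\omega)$ be its Hessian there.

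For a $C^1$ field $\omega$ and a vector $X$, set
$$
\mathcal E(X)=X^\mu\partial_\nu T_\mu{}^\nu+\langle\operatorname{div}G,i_X\chi\rangle-\langle\Pi,i_Xd\omega\rangle .
$$
Apply the relation $\partial_\omega\mathcal H^\nu=0$ to $\partial_\nu\omega$ and sum over $\nu$. The result is
$$
\mathcal E(w)=0.\tag{11}
$$
For a solution of (3) this reduces to $\partial_\mu J^\mu=0$, so $J$ is conserved.

**Sufficiency.** Assume also (C$_\xi$). Both terms in (9) are nonnegative. The first vanishes only if $k=\bar k$, and the second only if $\beta=\bar\beta$. Furthermore
$$
\xi_\nu Q^\nu(\dot\omega,\dot\omega)=\xi(w)\big(-L_{kk}[\dot k,\dot k]+S''[\dot\beta,\dot\beta]\big)>0\qquad(\dot\omega\neq0),
$$
where $S''$ is the Hessian in (P). Hence $\eta$ is a convex extension on $\Omega$. By Section 2, $U$ is injective.

**Necessity.** Let $\eta$ be a convex extension. By (6), the function (1) can be written as
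$$
H=\Big[a\,(L-L_k\cdot k)+L_k\cdot z-\phi\cdot\beta'-\varepsilon\sigma\Big]_{\bar\omega}^{\omega},
$$
with coefficients $a,z,\phi$ that depend smoothly on $\bar\omega$.

If $L_{kk}\dot k=0$, then (6) gives $dU(\dot k,0)=0$. Since $U$ is an immersion, $L_{kk}$ is nondegenerate. The condition $\partial_kH=0$ at $\bar\omega$ reads $L_{kk}(z-a\bar k)=0$, so $z=a\bar k$.

If $a=0$, then $H$ is independent of $k$, which contradicts the positivity of its Hessian. So $a$ has a constant sign on the connected set $\Omega$. After replacing $\rho$ by $-\rho$ if necessary, we have $a>0$.

Define $\bar\Pi\in\Lambda^*$ by $\langle\bar\Pi,\omega\rangle=(\phi\cdot\beta'+\varepsilon\sigma)/a$. Then $\varepsilon\bar\theta=\bar\sigma/a>0$. On the set $k=\bar k$ we have $H=aS$, which gives (P). The Hessian of $H$ in $k$ at $\bar\omega$ is $-aL_{kk}$, which gives (C$_\xi$).

**The symmetric system.** Let a dot denote the derivative along a tangent vector $\dot\omega$. Applying (2) to (8), we find
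$$
Q^\nu(\dot\omega,\partial_\nu\omega)=-\mathcal E(\dot w)-\langle\operatorname{div}G,i_w\dot\chi\rangle+\langle\dot\Pi,i_wd\omega\rangle.\tag{12}
$$
A solution of (3) satisfies $d\omega=0$, so it solves (7).

Conversely, let $\omega$ solve (7), and put $\mathcal F=i_wd\omega$. By Cartan's formula, the entries of $\mathcal F$ belonging to $(j,\alpha)$ form the Lie derivative of $(j,\alpha)$ along $w$. This is tangent to $\mathcal M_0$ by invariance, so $\mathcal F$ is tangent to $\mathcal M$. Since $i_w\mathcal F=0$, it is tangent to the comoving set.

Take $\dot\omega=\mathcal F$ in (12). Then $\dot w$ is parallel to $w$ and $i_w\dot\chi=0$, so by (11) only the last term survives. By (2), applied to $S$, that term equals $S''[\mathcal F,\mathcal F]$. Hence $i_wd\omega=0$.

Next vary $\chi$ alone. Again $\dot w$ is parallel to $w$, so $\langle\operatorname{div}G,i_w\dot\chi\rangle=0$ for all $\dot\chi$. Equivalently, $i_wd{\star G}=0$. Now (12) gives $\mathcal E(\dot w)=0$ for all $\dot\omega$. The vectors $\dot w$ and $w$ span spacetime, so $\mathcal E=0$.

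Finally, let $\gamma$ be any entry of $\omega$ or $\star G$. Move the boundary of a small simplex along the flow lines of $w$ to the slice $t=0$. Since $i_wd\gamma=0$, Stokes' theorem shows that the integral of $\gamma$ over this boundary is unchanged. On the slice the integral vanishes, by the constraints; for $d$-forms the constraint is automatic. Thus $d\omega=0$ and $d{\star G}=0$. The equation $\mathcal E=0$ then becomes $\partial_\nu T_\mu{}^\nu=0$. ∎

## 6. Application

Let $\Omega=\Omega_{\mathcal C}$. Let $\Gamma$ be an open cone of covectors that are positive on $\mathcal C$, with $dt\in\Gamma$. We assume (P) with $\varepsilon\theta>0$, and (C$_\xi$) for every $\xi\in\Gamma$.

Put $\psi(r)=\sqrt{1+r^2}-1$, which is convex and comparable to $\min(r,r^2)$. We also assume that, for comoving states,
$$
S(\omega|\bar\omega)\ge c\,\psi(|\omega-\bar\omega|),\qquad\text{with } c>0 \text{ locally uniform in }\bar\omega.\tag{13}
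$$
This is automatic in the standard case of (P), because a convex function grows at least linearly away from a nondegenerate minimum. In particular, all the assumptions hold for every causal, standard polyconvex law with $\theta>0$ in the setting of Corollary 2.

Write $Z(\omega)=(T,G,\omega)$, and let $\mathcal Z$ be the closed convex hull of $Z(\Omega)$. An **admissible solution** with data $Z_0\in L^1_{\rm loc}(\mathbb R^d;\mathcal Z)$ is a field $Z\in L^1_{\rm loc}(\{t\ge0\};\mathcal Z)$ that satisfies (3) and
$$
\varepsilon\,\partial_\mu J^\mu\ge0
$$
in distributions, including the initial terms. Explicitly, each law $\partial_\nu f^\nu=0$ in (3) holds in the form
$$
\int f^\nu\partial_\nu\varphi+\int_{t=0}f^0(Z_0)\,\varphi=0
$$
for compactly supported Lipschitz $\varphi$. For $f=\varepsilon J$ and $\varphi\ge0$, the same expression is $\le0$. (The sign in [2] reflects the opposite orientation of $\xi$ used there.)

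This class contains all locally integrable entropy solutions. It also allows vacuum, loss of rank and null currents whenever these arise as limits of states, as well as barycentres of Young measures. Note that (8) defines $\mathcal H^\nu(Z|\bar\omega)$ as an affine function of $Z$.

Choose $\kappa$ so that $\kappa\,dt+n_i\,dx^i\in\overline\Gamma$ for all unit vectors $n$. In Minkowski space one can take $\kappa=1$.

**Theorem 2.** *Let $\bar\omega$ be a Lipschitz solution of (3) on the truncated cone $\{0\le t\le t_*,\ |x|\le r_0-\kappa t\}$, with values in a compact subset of $\Omega$. There is a constant $C$, depending only on $\bar\omega$, the cone and the constitutive law, such that every admissible solution satisfies, for almost every $t\le t_*$,*
$$
\int_{|x|<r_0-\kappa t}\psi\big(|Z-Z(\bar\omega)|\big)\,dx\ \le\ C\int_{|x|<r_0}\mathcal H^0\big(Z_0\,|\,\bar\omega(0,x)\big)\,dx .
$$
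*In particular, if the data agree for $|x|<r_0$, then $Z=Z(\bar\omega)$ almost everywhere in the cone.*

No upper growth condition on $\rho$ is imposed. The following estimate takes its place.

**Lemma.** *For $\bar\omega$ in a compact set and all $\omega\in\Omega$,*
$$
|Z(\omega)|\le C\big(1+\mathcal H^0(\omega|\bar\omega)\big).
$$

*Proof.* Put $M=1+\mathcal H^0$. By (9), $\mathcal H(\xi)\ge0$ for every pair of states and every $\xi\in\Gamma$. For small $\zeta$, the nonnegative numbers $\mathcal H(dt\pm\zeta)$ add up to $2\mathcal H^0$. Hence $\mathcal H(\xi)\le2\mathcal H^0$ for $\xi$ near $dt$.

In the splitting defined by such a $\xi$, we have $\xi\wedge\omega=\xi\wedge\omega(\bar k,\beta)$. So (9) and (13) give $|\xi\wedge\omega|\le CM$. This holds for an open set of $\xi$, and all degrees are at most $d$. Therefore $|\omega|\le CM$.

For $y=(X,a)$, consider the bilinear form
$$
b(y,\xi)=T(X,\xi)+\langle G,\xi\wedge a\rangle,
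$$
and put $y_0=(\bar u,i_{\bar u}\bar\chi)$. By (8), $b(y_0,dt)\le CM$.

Given $(y,\xi)$ near $(y_0,dt)$, we build a comparison state $\tilde\omega$. Shear $(\bar j,\bar\alpha)$ so that $\tilde J$ points along $X$, and take $\tilde\chi=\xi\wedge a/\xi(X)$. Then $\xi\wedge i_X\tilde\chi=\xi\wedge a$, and $\tilde\omega$ stays in a compact subset of $\Omega$. The inequality $\xi_\nu\mathcal H^\nu(\omega|\tilde\omega)\ge0$ gives
$$
b(y,\xi)\ge-C(1+|\omega|)\ge-CM .
$$

For $y$ and $\zeta$ in fixed small balls about zero, the four numbers $b(y_0\pm y,dt\pm\zeta)$ are thus at least $-CM$. Their sum is $4b(y_0,dt)\le CM$, so each is $O(M)$. Their alternating sum is $4b(y,\zeta)$. This bounds every component of $T$ and $G$ by $CM$. ∎

*Proof of Theorem 2.* We follow the relative entropy method of [5, 8]. Let $R(x,Z)$ be the divergence of $\mathcal H^\nu(Z|\bar\omega(x))$ with $Z$ held fixed. It is affine in $Z$, with bounded coefficients. We claim that, for almost every $x$ and all $Z\in\mathcal Z$,
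$$
c\,\psi\big(|Z-Z(\bar\omega)|\big)\le\mathcal H^0,\qquad |R|\le C\,\mathcal H^0.\tag{14}
$$
Each inequality defines a closed convex set of $Z$, so it suffices to take $Z=Z(\omega)$. We use the splitting given by $dt$ and a small fixed $\delta>0$.

Suppose first that $|k-\bar k|\le\delta$ and $|\beta-\bar\beta|\le\delta$. Then $\mathcal H^0\ge c|\omega-\bar\omega|^2$, since $Q^0>0$. By (2), $R$ vanishes at $\omega=\bar\omega$, and its differential there is $-Q^\nu(\cdot,\partial_\nu\bar\omega)$. This is zero, because (11) and (12) hold almost everywhere for the Lipschitz solution $\bar\omega$. Thus $|R|\le C|\omega-\bar\omega|^2$, and (14) follows.

For all other states, $\mathcal H^0$ has a positive lower bound. If $|\beta-\bar\beta|>\delta$, this follows from (9) and (13). If $|\beta-\bar\beta|\le\delta<|k-\bar k|$, keep in (10) only the part of the segment within distance $\delta$ of $\bar k$. That part lies in a compact subset of $\Omega$ and contributes at least $c\delta^2$. The lemma now gives $1+|Z|\le C\mathcal H^0$, which proves (14).

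Test each conservation law with $\varphi\ge0$ times its Lipschitz coefficient in (8), and use the entropy inequality. This gives
$$
\int\big(\mathcal H^\nu\partial_\nu\varphi+R\,\varphi\big)+\int_{t=0}\mathcal H^0\varphi\ \ge0 .
$$
Take $\varphi=h(t)\,g(r_0-\kappa t-|x|)$. Here $h\ge0$ is Lipschitz with $h(t_*)=0$, and $g$ is nondecreasing, Lipschitz and zero on $(-\infty,0]$. The term containing $g'$ is nonpositive, because $\mathcal H(\xi)\ge0$ on $\mathcal Z$ for every $\xi\in\overline\Gamma$. By (14), the function $m(t)=\int\mathcal H^0g\,dx$ satisfies
$$
m(t)\le m_0+C\int_0^tm(\tau)\,d\tau
$$
for almost every $t$, where $m_0$ is computed from the data. Apply Gronwall's inequality, let $g$ increase to the indicator function of $(0,\infty)$, and use the first inequality in (14). ∎
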